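\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{{N_E\Gamma}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sb}{\mathcal S_b}
\newcommand{\mas}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}\ }
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Semiclassical measures for the Helmholtz equation\\ with returning rays and undamped trapping}
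\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the semiclassical measures of the outgoing solution of a Helmholtz equation whose source concentrates on a bounded submanifold, with no hypothesis on the rays which return to the source. The measure is unique if and only if the distribution of the actions of these rays has a Fourier transform which tends to zero. This condition is strictly weaker than the non-return hypothesis of Bony and Royer. The source may cross the turning points, and undamped trapping is allowed if the resolvent loses only logarithmic factors and the emitted energy decays fast enough. For arbitrary trapping we obtain convergence away from the undamped trapped set for most energies, and we show that exceptional energies do occur.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

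This paper is about the limit $h\to0$ in the Helmholtz equation on $\R^n$, $n\geq1$:
\begin{equation}\label{helm}
(H_h-E_h)u_h=S_h,\qquad H_h=-h^2\Delta+V_1(x)-ihV_2(x).
\end{equation}
The real potentials $V_1$ and $V_2$ describe refraction and absorption, $E_h$ tends to some $E_0>0$, and
\[
S_h(x)=h^{\frac{1-n-d}2}\int_\Gamma A(z)\,S\Big(\frac{x-z}h\Big)\,dz,
\]
where $\Gamma$ is a submanifold of dimension $d\leq n-1$ with induced measure $dz$, $A\in C_0^\infty(\Gamma)$ and $S\in\mathcal S(\R^n)$. One wants the limit of $\ip{\Op(q)u_h}{u_h}$, where $u_h$ is the outgoing solution and $\Op(q)$ is the semiclassical Weyl quantization of $q\in C_0^\infty(\R^{2n})$.

The question was raised for a point source by Benamou, Castella, Katsaounis and Perthame \cite{BCKP}, and pursued in \cite{CPR,Cas,WZ,Fou}. Bony \cite{Bon} treated point sources in a non-trapping medium by a time-dependent method. Royer \cite[Theorem 1.1]{Roy2} proved convergence for any bounded $\Gamma$ and a variable $V_2\geq0$. He then allowed a short range $V_2$ of variable sign \cite{Roy3}, and an unbounded $\Gamma$ \cite{Roy4}. Let $\phi^t=(\bar x(t,\cdot),\bar\xi(t,\cdot))$ be the hamiltonian flow of $p=|\xi|^2+V_1(x)$, let $N\Gamma$ be the normal bundle of $\Gamma$, and set $\M=N\Gamma\cap p^{-1}(E_0)$. Royer's three theorems all assume the following.
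\begin{itemize}
\item[(R1)] If the trajectory of $w\in p^{-1}(E_0)$ is bounded, then $\int_0^TV_2(\bar x(t,w))\,dt>0$ for some $T>0$.
\item[(R2)] $V_1<E_0$ on $\Gamma$.
\item[(R3)] The set of $w\in\M$ such that $\phi^t(w)\in\M$ for some $t>0$ has measure zero.
\end{itemize}
Hypothesis (R3) fails as soon as $V_1=0$ and $\Gamma$ is a circle in the plane. Without it, the results we know of concern particular examples. Bony \cite{Bon} built one where the measure is not unique, and Castella and Klak \cite{CK} computed the oscillating correction which a spherical mirror creates near a point source.

Here we remove (R3) altogether, and find the exact condition for uniqueness of the measure. We replace (R2) by a condition which holds for almost every $E_0$, and we relax (R1) in two different ways.

\medskip
We now fix the setting. The potentials are smooth, with $|\partial^\gamma V_j|\leq C_\gamma\jx^{-\rho-|\gamma|}$ for some $\rho>0$. Either $V_2\geq0$, or $V_2$ is of short range: $|\partial^\gamma V_2|\leq C_\gamma\jx^{-1-\rho-|\gamma|}$. We write
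\[
E_h=E_0+h\lambda,\qquad\lambda\in D=[-C_0,C_0]+i[0,C_0],\qquad \Rc=(H_h-E_h)^{-1},
\]
and $u_h=u_h(\lambda)=\Rc S_h$ for $\Im\lambda>0$. For real $\lambda$, $u_h(\lambda)$ is the limit of $u_h(\lambda+i\eta)$ in $L^{2,-1}=\jx L^2$ as $\eta\to0^+$. This limit exists if $V_2\geq0$, and for small $h$ if (R1) holds \cite[Section 6]{Roy3}. In the other cases our statements concern the $\lambda$ for which it exists.

Instead of (R2) we assume throughout that
\begin{equation}\label{transv}
\text{no $z\in\supp A$ satisfies both $V_1(z)=E_0$ and $d(V_1|_\Gamma)(z)=0$.}
\end{equation}
After shrinking $\Gamma$ around $\supp A$, its closure is a compact part of the original submanifold, and \eqref{transv} holds there. Then $E_0$ is a regular value of $p|_{N\Gamma}$, so $\M$ is a manifold of dimension $n-1$. It carries the finite measure $d\sigma=\delta(p-E_0)\,dz\,d\xi$. For $w=(z,\xi)\in\M$ we set
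\[
\alpha(w)=(2\pi)^{\frac{1+d-n}2}A(z)\hat S(\xi),\qquad \hat S(\xi)=\int e^{-ix\cdot\xi}S(x)\,dx.
\]
The amplitude and the action along the ray issued from $w$ are
\[
a_\lambda(t,w)=\alpha(w)\,e^{i\lambda t-\int_0^tV_2(\bar x(s,w))\,ds},\qquad \Ac(t,w)=2\int_0^t|\bar\xi(s,w)|^2\,ds.
\]
The classical energy which remains in the ball of radius $R$ at time $t$ is
\[
m_R(t)=\int_\M\mathbf 1_{\{|\bar x(t,w)|\leq R\}}\,|a_0(t,w)|^2\,d\sigma(w).
\]
In the first two theorems, (R1) is replaced by:
\begin{itemize}
\item[(H)] There are $\kappa\geq1$ and $\beta>2\kappa$ such that $m_R(t)=O(t^{-\beta})$ as $t\to+\infty$ for every $R$, and such that for small $h$ and $\lambda\in D\setminus\R$ the resolvent exists and satisfies $\nr{\chi\Rc\chi}\leq C_\chi h^{-1}|\ln h|^\kappa$ for every $\chi\in C_0^\infty(\R^n)$.
\end{itemize}
Under (R1) we have $\nr{\chi\Rc\chi}=O(h^{-1})$ by \cite{Roy1,Roy3}, and $m_R$ decays exponentially by \cite[Section 2]{Roy3}. So (R1) implies (H). Hypothesis (H) also covers hyperbolic trapped sets with no absorption at all (Section \ref{sec-hyp}).

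The returning rays form the set of \emph{loops}
\[
\Lc=\{(t,w)\in\,]0,+\infty[\,\times\M:\phi^t(w)\in\M\}.
\]
We lift $\sigma$ to $\Lc$ through the point of departure and through the point of arrival:
\[
\int g\,d\ell_0=\int_\M\sum_{t:\,(t,w)\in\Lc}g(t,w)\,d\sigma(w),\qquad
\int g\,d\ell_1=\int_\M\sum_{\substack{(t,w)\in\Lc\\ \phi^t(w)=w'}}g(t,w)\,d\sigma(w').
\]
These two measures are equivalent (Lemma \ref{lem-geom}). Let $\ell=(d\ell_1/d\ell_0)^{1/2}\ell_0$ be their geometric mean. Almost every loop has a Maslov factor $\mas(t,w)$ of modulus one, defined in \eqref{maslov}, which depends only on $V_1$, $E_0$ and $\Gamma$. We set
\begin{gather*}
G_\lambda(t,w)=\mas(t,w)\,a_\lambda(t,w)\,\overline{\alpha(\phi^t(w))},\\
Q_\lambda q(w)=\int_0^\infty q(\phi^s(w))\,e^{-2s\Im\lambda-2\int_0^sV_2(\bar x(s',w))\,ds'}\,ds,
\end{gather*}
and finally
\begin{align}
\mu_\lambda(q)&=\int_\M Q_\lambda q\;|\alpha|^2\,d\sigma,\label{mu}\\
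\mu_{\lambda,h}(q)&=\mu_\lambda(q)+2\int_\Lc Q_\lambda q(\phi^t(w))\,\Re\big(e^{i\Ac/h}G_\lambda\big)\,d\ell(t,w).\label{muh}
\end{align}

\begin{theorem}\label{th1}
Assume \eqref{transv} and {\rm(H)}. For every $q\in C_0^\infty(\R^{2n})$ the integrals \eqref{mu} and \eqref{muh} converge absolutely and, uniformly in $\lambda\in D$,
\[
\ip{\Op(q)u_h}{u_h}-\mu_{\lambda,h}(q)\xrightarrow[h\to0]{}0.
\]
The Radon measure $\mu_{\lambda,h}$ is supported in $p^{-1}(E_0)$ and vanishes on $\{|x|>R_0,\ x\cdot\xi<0\}$ for some $R_0$. For all $b\in C_0^\infty(\R^{2n})$ it satisfies, with $H_p=\{p,\cdot\}$, the Liouville equation
\begin{equation}\label{liouville}
\mu_{\lambda,h}\big((-H_p+2V_2+2\Im\lambda)b\big)=\int_\M b\,|\alpha|^2d\sigma+2\int_\Lc b(\phi^t(w))\Re\big(e^{i\Ac/h}G_\lambda\big)\,d\ell .
\end{equation}
\end{theorem}

Under (R2) the measure $\tilde\sigma$ of \cite{Roy2} is $2|\xi|\sigma$, so $\mu_\lambda$ is the limit found there. Hypothesis (R3) says that $\ell=0$. Thus Theorem \ref{th1} contains the convergence theorems of \cite{Roy2,Roy3}.

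To decide when the interference term matters, we introduce the distribution of the actions of the loops:
\[
\varrho=\Ac_*\big(e^{-t}\,|\alpha(w)\,\alpha(\phi^t(w))|\,\ell\big).
\]
It is a finite measure on $]0,+\infty[$, independent of $V_2$ and $\lambda$. A finite measure $\nu$ on $\R$ is called a \emph{Rajchman measure} if $\hat\nu(k)=\int e^{iks}d\nu(s)$ tends to $0$ as $k\to+\infty$.

\begin{theorem}\label{th2}
Assume \eqref{transv} and {\rm(H)}. Let $\lambda_h\to\lambda$ in $D$ and $u_h=u_h(\lambda_h)$.
\begin{itemize}
\item[(i)] The semiclassical measures of $(u_h)$ are exactly those obtained by replacing $e^{i\Ac/h}$ in \eqref{muh} with $\gamma(\Ac)$, where $\gamma$ is a weak-$*$ limit point in $L^\infty(\varrho)$ of $s\mapsto e^{is/h}$ as $h\to0$.
\item[(ii)] The following are equivalent:

{\rm(a)} $\ip{\Op(q)u_h}{u_h}$ has a limit for every $q\in C_0^\infty(\R^{2n})$;

{\rm(b)} $\ip{\Op(q)u_h}{u_h}\to\mu_\lambda(q)$ for every $q\in C_0^\infty(\R^{2n})$;

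{\rm(c)} $\varrho$ is a Rajchman measure.
\item[(iii)] If $V_1$ and $\Gamma$ are real analytic, these conditions hold if and only if $\varrho=0$.
\item[(iv)] For every $n\geq2$ there is a smooth source, with $V_1=V_2=0$, for which they hold although $\varrho\neq0$. In particular {\rm(R3)} is not necessary for convergence.
\end{itemize}
\end{theorem}

Our last theorem requires no resolvent estimate and no information on the nature of the trapping. Let $K$ be the compact set of points of $p^{-1}(E_0)$ whose whole trajectory is bounded and stays in $\{V_2=0\}$. For $V_2\geq0$, (R1) means that $K$ is empty.

\begin{theorem}\label{th3}
Assume \eqref{transv}, that $V_2\geq0$, that $m_R(t)\to0$ as $t\to+\infty$ for every $R$, and that $\varrho$ is a Rajchman measure. Then $\mu_0$ is locally finite outside $K$. For every $q\in C_0^\infty(\R^{2n}\setminus K)$, every bounded interval $J\subset\R$ and every $\e>0$,
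\[
\big|\{\lambda\in J:\ |\ip{\Op(q)u_h(\lambda)}{u_h(\lambda)}-\mu_0(q)|>\e\}\big|\xrightarrow[h\to0]{}0.
\]
\end{theorem}

The condition on $m_R$ only says that almost every emitted ray escapes or is completely absorbed.

One might hope for Theorem \ref{th1} with no assumption on the resolvent, or for Theorem \ref{th3} with no exceptional energies. Both statements are false (Section \ref{sec-tunnel}). Some decay of $m_R$ is also needed in Theorem \ref{th1}, since $\mu_0$ is locally finite if and only if every $m_R$ is integrable. We do not know whether integrability would suffice, and we do not treat unbounded sources.

\medskip
As in \cite{Cas,Bon,Roy2}, we integrate the propagator in time. For bounded times we show that the result is close in $L^2$ to a lagrangian distribution, up to and including $\Gamma$. We then compute the scalar product of two such distributions with no assumption on the way their manifolds meet. Sets of loops of positive measure are known to produce similar oscillating terms in spectral asymptotics, by work of Safarov (see \cite{SV,STZ}). Large times are followed up to a small multiple of $|\ln h|$. Logarithmic times were used for distorted plane waves by Dyatlov and Guillarmou \cite{DG}, on average in the energy, and by Ingremeau \cite{Ing}. Theorem \ref{th3} combines a flux identity with a polynomial bound on the resolvent for most energies. Bounds of that kind are due to Lafontaine, Spence and Wunsch \cite{LSW}, and their use away from the trapped set is in the spirit of Datchev and Vasy \cite{DV}.

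Section \ref{sec-prelim} collects facts on the flow and the resolvent. Sections \ref{sec-gamma} and \ref{sec-finite} deal with small and finite times. Theorems \ref{th1} and \ref{th2}(i)--(iii) are proved in Section \ref{sec-conv}, and Theorem \ref{th3} in Section \ref{sec-most}. The examples, including Theorem \ref{th2}(iv), are in Section \ref{sec-ex}.

\section{Preliminary results}\label{sec-prelim}

Scalar products are linear in the first argument, and $\Sb$ is the class of symbols which are bounded with all their derivatives. Estimates involving $\Rc$ are proved for $\Im\lambda>0$. All estimates are uniform in $\lambda\in D$.

\subsection{Trajectories issued from $\Gamma$}

Let $\iota:\R\times\M\to\R^{2n}$ be given by $\iota(t,w)=\phi^t(w)$. We call a loop $(t,w)$ \emph{tangent} if $d\iota$ has the same range at $(t,w)$ and at $(0,\phi^t(w))$. The same is then true at $(s+t,w)$ and $(s,\phi^t(w))$ for all $s\in\R$.

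\begin{lemma}\label{lem-geom}
\begin{itemize}
\item[(i)] The map $\iota$ is a lagrangian immersion and $\iota^*(\xi\cdot dx)=d\Ac$. Two passages of a trajectory through $\M$ are separated by a time at least $\tau_0$, for some $\tau_0>0$.
\item[(ii)] The measures $\ell_0$ and $\ell_1$ are equivalent, and almost every loop is tangent.
\end{itemize}
\end{lemma}

\begin{proof}
Since $N\Gamma$ is lagrangian, $H_p$ is tangent to it exactly at the critical points of $p|_{N\Gamma}$. These are the points $(z,0)$ with $d(V_1|_\Gamma)(z)=0$, and none lies in the compact set $\overline\M$. This gives $\tau_0$, and shows that the flow-out of the isotropic manifold $\M\subset p^{-1}(E_0)$ is a lagrangian immersion. The closed form $\iota^*(\xi\cdot dx)$ restricts to zero on $\{0\}\times\M$ and takes the value $2|\bar\xi|^2$ on $\partial_t$, so it is $d\Ac$.

Fix a loop $(t_0,w_0)$. Small neighborhoods of $(t_0,w_0)$ and $(0,\phi^{t_0}(w_0))$ are embedded by $\iota$ onto manifolds $\Lambda_0$ and $\Lambda_1$. Let $\sigma_0$ and $\sigma_1$ be the images of $dt\,d\sigma$ on them. For $s$ small and $(t,w)\in\Lc$ near $(t_0,w_0)$, the map $(s,t,w)\mapsto\phi^{s+t}(w)$ is a bijection onto a neighborhood of $\phi^{t_0}(w_0)$ in $\Lambda_0\cap\Lambda_1$. By Fubini's theorem,
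\begin{equation}\label{lift}
\text{this map sends $ds\,d\ell_j$ to the restriction of $\sigma_j$, for $j=0,1$.}
\end{equation}
Each $\sigma_j$ has a positive density with respect to the $n$-dimensional Hausdorff measure on $\Lambda_j$, so $\ell_0$ and $\ell_1$ are equivalent. Finally $\Lambda_0$ and $\Lambda_1$ have the same tangent plane at each density point of $\Lambda_0\cap\Lambda_1$ in $\Lambda_0$.
\end{proof}

By (i) and the Cauchy--Schwarz inequality, $\ell(\{t\leq T\})=O(T)$. In particular $\varrho$ is finite.

Choose $R_0$ such that $\overline\Gamma\subset\{|x|<R_0\}$ and $|V_1|+|x||\nabla V_1|\leq E_0/4$ for $|x|\geq R_0$. At energy $E_0$ in this region, $y=\bar x\cdot\bar\xi$ satisfies $\partial_ty\geq3E_0/2$ and $\partial_t|\bar x|^2=4y$, while $3E_0/4\leq|\bar\xi|^2\leq5E_0/4$. So $y^2-\frac34E_0|\bar x|^2$ is nondecreasing once $y\geq0$. It follows that if $p(x,\xi)=E_0$, $|x|\geq R_0$ and $\pm x\cdot\xi\geq0$, then
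\begin{equation}\label{escape}
|\bar x|\text{ increases to $\infty$ with $\pm t\geq0$},\quad\text{and}\quad\pm\bar x\cdot\bar\xi\geq\tfrac23|\bar x||\bar\xi|\ \text{ once }|\bar x|\geq2|x|.
\end{equation}
The outgoing and incoming regions are
\[
Z_\pm(R)=\{(x,\xi):|x|>R,\ |\xi|^2>E_0/4,\ \pm x\cdot\xi>\tfrac12|x||\xi|\}.
\]

\subsection{Consequences of a bound on the truncated resolvent}

We write $\nr B_*=\nr{\jx^{-1}B\jx^{-1}}$. We use the following known facts about the resolvent $\tilde\Rc$ of an operator of our class for which $E_0$ is \emph{non-trapping}. First, $\Vert\tilde\Rc\Vert_*=O(h^{-1})$ \cite{Roy1,Roy3}. Second, for each $\chi\in C_0^\infty(\R^n)$ there is $R$ such that
\begin{equation}\label{incoming0}
\Vert\Op(\omega_-)\tilde\Rc\chi\Vert=O(h^\infty)\quad\text{for all }\omega_-\in C_0^\infty(Z_-(R)).
\end{equation}
This goes back to \cite{RT} for $V_2=0$; see \cite[Theorem 6.1]{Roy2} and \cite[Section 4]{Roy3}. The next lemma transfers these facts to $\Rc$. Part (i) follows an idea of \cite{BP}.

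\begin{lemma}\label{lem-res}
There is $\chi_0\in C_0^\infty(\R^n)$ such that the following hold for small $h$ and all $N$, whenever $\Rc$ exists.
\begin{itemize}
\item[(i)] $\nr\Rc_*\leq C(h^{-1}+\nr{\chi_0\Rc\chi_0})$.
\item[(ii)] If $b\in\Sb$ vanishes on $\{|p-E_0|<\delta\}$ for some $\delta>0$, then, for the Weyl or the standard quantization,
\[
\nr{\Rc\Op(b)}_*+\nr{\Op(b)\Rc}_*\leq C_N(1+h^N\nr\Rc_*).
\]
\item[(iii)] For $\chi\in C_0^\infty(\R^n)$ there is $R$ such that for all $\omega_\pm\in C_0^\infty(Z_\pm(R))$,
\[
\nr{\Op(\omega_-)\Rc\chi}+\nr{\chi\Rc\Op(\omega_+)}\leq C_Nh^N(1+\nr\Rc_*).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Multiply $V_1$ and $V_2$ by $1-\chi_1(x/L)$, where $\chi_1\in C_0^\infty(\R^n,[0,1])$ equals 1 near $0$. For large $L$ the new operator is non-trapping at $E_0$, because $\partial_t(\bar x\cdot\bar\xi)\geq3E_0/2$ everywhere. Let $\tilde\Rc$ be its resolvent. Let $\theta$ be smooth, equal to $0$ on $\supp\chi_1(\cdot/L)$ and to $1$ outside a compact set, and take $\chi_0=1$ near $\supp(1-\theta)$. Then
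\begin{equation}\label{glue}
\Rc=(1-\theta)\Rc+\tilde\Rc\big(\theta+[H_h,\theta]\Rc\big),
\end{equation}
and by elliptic regularity
\begin{equation}\label{comm}
\nr{[H_h,\theta]\Rc g}\leq Ch\big(\nr{\chi_0\Rc g}+\nr{\chi_0g}\big).
\end{equation}
Hence
\[
\nr{\jx^{-1}\Rc g}\leq C\big(h^{-1}\nr{\jx g}+\nr{\chi_0\Rc g}\big).
\]
This bounds $\jx^{-1}\Rc\chi_0$ by the right-hand side of (i). Since $\Rc$ is its own transpose, the same bound holds for $\chi_0\Rc\jx^{-1}$. A second use of the last inequality gives (i).

For (ii), $|p-E_h|\geq c\langle\xi\rangle^2$ on $\supp b$. The parametrix construction gives $\Op(b)=(H_h-E_h)\Op(b_1)+h^N\Op(b_2)$ with $b_1,b_2$ bounded in $\Sb$, and similarly on the other side. Such operators are bounded on the weighted spaces.

The first estimate in (iii) follows from \eqref{incoming0}, \eqref{glue} and \eqref{comm}, if $R$ is so large that $\theta=1$ for $|x|\geq R$. The second is its transpose, as transposition changes $\omega(x,\xi)$ into $\omega(x,-\xi)$.
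\end{proof}

\section{The solution near $\Gamma$}\label{sec-gamma}

We set $U(t)=U_\lambda(t)=e^{-it(H_h-E_h)/h}$, so that $\nr{U(t)}\leq e^{C|t|}$ for $t\in\R$.

\subsection{Lagrangian distributions}

Let $j$ be a lagrangian immersion in $\R^{2n}$ and $\varphi$ a primitive of $j^*(\xi\cdot dx)$. A \emph{lagrangian distribution} of phase $\varphi$ is, up to $O(h^\infty)$ in $L^2$, a finite sum of integrals
\[
(2\pi h)^{-N/2}\int_{\R^N}e^{i\Psi(x,\theta)/h}c(x,\theta,h)\,d\theta.
\]
Here $c\sim c_0+hc_1+\cdots$ is compactly supported, and $\Psi$ is a non-degenerate phase function which parametrizes a piece of $j$ with critical value $\varphi$. We use the following standard facts (see \cite{Dui,MF}).

\begin{itemize}
\item[(L1)] The principal symbol is a half-density with values in the Maslov bundle. This bundle is the pull-back, by the tangent plane map, of a flat unitary line bundle on the lagrangian grassmannian. Each $\Psi$ defines a flat unit section, in which the symbol is $c_0\,|\delta(\partial_\theta\Psi)\,dx\,d\theta|^{1/2}$. On a piece which is a graph over $x$, the distribution is $e^{i\varphi(x)/h}c(x,h)$, with symbol $c_0|dx|^{1/2}$.
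\item[(L2)] For $b\in\Sb$, $\Op(b)$ multiplies the symbol by $b\circ j$. The result is $O(h^\infty)$ if $b$ vanishes near the points parametrized by the support of $c$.
\item[(L3)] $U(t)$ replaces $j$ by $\phi^t\circ j$ and adds $\int_0^t(2|\bar\xi|^2-p+E_0)\,ds$ to the phase. It multiplies the symbol by $e^{i\lambda t-\int_0^tV_2(\bar x)\,ds}$, the Maslov line being transported along the path of tangent planes.
\end{itemize}

The unitary operator $W_s=e^{ish\Delta}$ quantizes the linear map $(x,\xi)\mapsto(x+2s\xi,\xi)$, and (L3) applies to it with $V_1=V_2=E_0=\lambda=0$. If the columns of $\binom X\Xi$ form a basis of a lagrangian plane, then $\det(X+i\Xi)\neq0$. So $\det(X+2s\Xi)\neq0$ for all but finitely many $s$. Thus any two sufficiently small lagrangian pieces are turned into graphs by the same $W_s$, with $s\neq0$. We say that $W_s$ \emph{straightens} them.

\subsection{Time averages of the source}

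Let $\chi_\Gamma\in C_0^\infty(\{|x|<R_0\})$ equal 1 near $\overline\Gamma$. Let $\psi\in C_0^\infty(\R)$ equal 1 near $E_0$, with a support so small that it contains no critical value of $p|_{N\Gamma}$. Set $F=\chi_\Gamma\,\psi(p)$ and, with the standard quantization,
\begin{equation}\label{fh}
f_h=h^{-\frac12}F(x,hD)S_h=\frac{(2\pi)^{\frac{d-n}2}}{(2\pi h)^{\frac{n+d}2}}\int_\Gamma\int_{\R^n}e^{\frac ih(x-z)\cdot\xi}F(x,\xi)A(z)\hat S(\xi)\,d\xi\,dz.
\end{equation}
This is a lagrangian distribution on $N\Gamma$, of phase $0$ and symbol $(2\pi)^{(d-n)/2}FA\hat S\,|dz\,d\xi|^{1/2}$. We have $\nr{\jx(1-\chi_\Gamma)S_h}=O(h^\infty)$, and $\nr{\jx S_h}=O(\sqrt h)$ by \cite[Section 2.3]{Roy2}. So Lemma \ref{lem-res}(ii) gives
\begin{equation}\label{offshell}
\big\Vert\jx^{-1}(u_h-\sqrt h\,\Rc f_h)\big\Vert\leq C_N\sqrt h\,(1+h^N\nr\Rc_*).
\end{equation}
For a compactly supported $\zeta\in L^2(\R)$ we set
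\[
I(\zeta)=I_\lambda(\zeta)=h^{-1/2}\int_\R\zeta(t)\,U(t)f_h\,dt.
\]

\begin{proposition}\label{prop-lag}
The Maslov bundle of $\iota$ has a flat unit section $e$ with the following property. For $\zeta\in C_0^\infty(\R)$, $I(\zeta)$ is a lagrangian distribution associated with $\iota$, of phase $\Ac$ and symbol $\zeta(t)\,a_\lambda(t,w)\,|dt\,d\sigma|^{1/2}\,e$.
\end{proposition}

\begin{proof}
Suppose first that $\zeta$ is supported near $0$. Let $\varphi$ solve $\partial_t\varphi+p(x,\partial_x\varphi)=E_0$ with $\varphi(0,x,\xi)=x\cdot\xi$. By the WKB method, $U(t)f_h$ is given up to $O(h^\infty)$ by \eqref{fh}, with $F$ replaced by a classical amplitude which is smooth in $t$, and with the phase function
\[
\Psi(x,t,z,\xi)=\varphi(t,x,\xi)-z\cdot\xi.
\]
For fixed small $t$, $\Psi$ is non-degenerate in $(z,\xi)$. The set $\{\partial_z\Psi=\partial_\xi\Psi=0\}$ is described by $w=(z,\xi)\in N\Gamma$ and $x=\bar x(t,w)$. On this set $\partial_x\Psi=\bar\xi(t,w)$ and
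\begin{equation}\label{dtpsi}
\partial_t\Psi=E_0-p(w).
\end{equation}
Since $E_0$ is a regular value of $p|_{N\Gamma}$, $\Psi$ remains non-degenerate when $t$ is counted as a phase variable. It then parametrizes $\iota$ near $\{0\}\times\M$, with critical value $\Ac$. By \eqref{dtpsi}, the new variable multiplies the density in (L1) by $\delta(p-E_0)\,dt$. Together with (L3) and $h^{-1/2}=(2\pi)^{1/2}(2\pi h)^{-1/2}$, this gives the stated symbol, where $e$ is the section defined by $\Psi$.

Extend $e$ to $\R\times\M$ by parallel transport in $t$. The general case follows from a partition of unity, the identity $I(\zeta(\cdot-t_0))=U(t_0)I(\zeta)$, and (L3).
\end{proof}

For a tangent loop, the Maslov lines at $(s+t,w)$ and $(s,\phi^t(w))$ are the same. We define $\mas$ by
\begin{equation}\label{maslov}
e(s+t,w)=\mas(t,w)\,e(s,\phi^t(w)).
\end{equation}
It does not depend on $s$, since both sections are parallel along the same path of planes.

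\subsection{Control of small times}

\begin{proposition}\label{prop-small}
There are $\tau_1,C>0$ such that $\nr{I(\zeta)}\leq C\nr\zeta_{L^2}$ for all $h\in\,]0,1]$ and all $\zeta\in L^2(\R)$ supported in $[0,\tau_1]$.
\end{proposition}

\begin{proof}
By a partition of unity we may assume that the amplitude in \eqref{fh} has small support, and that some $W_s$ straightens the corresponding piece of $N\Gamma$. For small $t$, the stationary phase method gives
\[
W_sU(t)f_h(y)=e^{i\varphi_t(y)/h}c_t(y,h)+O(h^\infty).
\]
Here $c_t$ is bounded in $C_0^\infty$ with small support, and $\varphi_t(y)$ is the critical value of $\Psi+|x-y|^2/4s$ in $(x,z,\xi)$. By \eqref{dtpsi}, $\partial_t\varphi_t|_{t=0}$ is the function $E_0-p$ on $N\Gamma$, written in the coordinate $y$. Its gradient does not vanish.

For $t,t'$ small, $(\varphi_t-\varphi_{t'})/(t-t')$ is therefore bounded in $C^\infty$, with a gradient bounded from below. Two integrations by parts give
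\[
|\ip{U(t)f_h}{U(t')f_h}|\leq C(1+|t-t'|/h)^{-2}.
\]
Since $\nr{I(\zeta)}^2=h^{-1}\iint\zeta(t)\overline{\zeta(t')}\ip{U(t)f_h}{U(t')f_h}\,dt\,dt'$, Young's inequality concludes the proof.
\end{proof}

\section{Interference for finite times}\label{sec-finite}

\subsection{Scalar product of two lagrangian distributions}

\begin{proposition}\label{prop-pair}
Let $v_1,v_2$ be lagrangian distributions associated with $\iota$, of phase $\Ac$ and symbols $c_j|dt\,d\sigma|^{1/2}e$. Then
\begin{align*}
\ip{v_1}{v_2}=\int c_1\overline{c_2}\,dt\,d\sigma&+\int_\Lc\int_\R e^{i\Ac(t,w)/h}\,\mas\;c_1(s+t,w)\,\overline{c_2(s,\phi^t(w))}\,ds\,d\ell\\
&+\int_\Lc\int_\R e^{-i\Ac(t,w)/h}\,\overline\mas\;c_1(s,\phi^t(w))\,\overline{c_2(s+t,w)}\,ds\,d\ell+o(1).
\end{align*}
The remainder is uniform when the amplitudes stay in a bounded subset of $C_0^\infty$.
\end{proposition}

\begin{proof}
\step1 Both sides are sesquilinear, so we may assume that $v_j$ lives on an arbitrarily small open set $\Omega_j\subset\R\times\M$. If the images of $\Omega_1$ and $\Omega_2$ have disjoint closures, then $\ip{v_1}{v_2}=O(h^\infty)$ and the integrals vanish. Otherwise we straighten both pieces with the same unitary operator, and obtain
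\[
\ip{v_1}{v_2}=\int_{\R^n}e^{i(\varphi_1-\varphi_2)/h}\,b_1\overline{b_2}\,dy+O(h),\qquad b_j\in C_0^\infty.
\]
Let $Y=\{d\varphi_1=d\varphi_2\}$. The function $\mathbf 1_{Y^c}b_1\overline{b_2}$ is a limit in $L^1$ of smooth functions with compact support outside $Y$. For each of these the integral is $O(h^\infty)$. Hence
\begin{equation}\label{onY}
\ip{v_1}{v_2}=\int_Ye^{i(\varphi_1-\varphi_2)/h}\,b_1\overline{b_2}\,dy+o(1),
\end{equation}
uniformly for $b_1\overline{b_2}$ in a compact subset of $L^1$.

\step2 The points of $Y$ correspond to the pairs $(\omega_1,\omega_2)\in\Omega_1\times\Omega_2$ with $\iota(\omega_1)=\iota(\omega_2)$. Such a pair is diagonal, or of the form $((s+t,w),(s,\phi^t(w)))$ with $(t,w)\in\Lc$, or the mirror image of one of that form.

Consider the second case. Straightening adds the same quantity to both phases, so
\[
\varphi_1-\varphi_2=\Ac(s+t,w)-\Ac(s,\phi^t(w))=\Ac(t,w).
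\]
At a tangent loop it also acts in the same way on both Maslov lines. By \eqref{maslov} and \eqref{lift}, we thus have almost everywhere
\[
b_1\overline{b_2}\,dy=\mas\,c_1(\omega_1)\overline{c_2(\omega_2)}\,(ds\,d\ell_0)^{1/2}(ds\,d\ell_1)^{1/2}=\mas\,c_1(\omega_1)\overline{c_2(\omega_2)}\,ds\,d\ell.
\]
So this part of \eqref{onY} is the second integral of the statement. In the same way, the mirror images give the third integral and the diagonal gives the first.
\end{proof}

\subsection{The partial solution}

Fix a smooth nonincreasing function $\vartheta$, equal to 1 on $]-\infty,\frac12]$ and to 0 on $[1,+\infty[$. For $T\in\mathbb N$ we set
\[
\vartheta_T=\mathbf 1_{\R_+}\vartheta(\cdot-T),\qquad u_h^T=iI(\vartheta_T).
\]

\begin{proposition}\label{prop-finite}
For fixed $T$, $u_h^T$ is bounded in $L^2$ and $\ip{\Op(q)u_h^T}{u_h^T}=\mu_{\lambda,h}^T(q)+o(1)$ for $q\in C_0^\infty(\R^{2n})$, where
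\begin{multline}\label{muT}
\mu^T_{\lambda,h}(q)=\int_\M\int_0^\infty\vartheta_T(s)^2\,q(\phi^s(w))\,|a_\lambda(s,w)|^2\,ds\,d\sigma\\
+2\int_\Lc\int_0^\infty\vartheta_T(s+t)\vartheta_T(s)\,q(\phi^{s+t}(w))\Re\Big(e^{\frac ih\Ac(t,w)}\mas\,a_\lambda(s+t,w)\overline{a_\lambda(s,\phi^t(w))}\Big)\,ds\,d\ell.
\end{multline}
\end{proposition}

\begin{proof}
If $\vartheta_T$ is replaced by the smooth function $\vartheta_T\,(1-\vartheta(\cdot/\e))$, this follows from Propositions \ref{prop-lag} and \ref{prop-pair} and from (L2). The replacement changes $u_h^T$ by $O(\sqrt\e)$ in $L^2$, by Proposition \ref{prop-small}. It changes \eqref{muT} by $O(\e)$. Both errors are uniform in $h$, so we let $h$ and then $\e$ tend to $0$.
\end{proof}

\section{The semiclassical measures of the solution}\label{sec-conv}

\subsection{Control of large times}

\begin{lemma}\label{lem-egorov}
Let $b\in\Sb$, and let $\zeta\in C_0^\infty(\R)$ be supported in $[0,2]$. There is $C$ such that for all $t\geq0$,
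\[
\nr{\Op(b)U(t)I(\zeta)}^2\leq C\int_t^{t+2}\!\!\int_\M|b(\phi^s(w))|^2|a_0(s,w)|^2\,d\sigma\,ds+Che^{Ct}.
\]
\end{lemma}

\begin{proof}
Let $b_t=|b\circ\phi^t|^2\exp(-2t\Im\lambda-2\int_0^tV_2\circ\phi^s\,ds)$. It solves $\partial_tb_t=H_pb_t-2(V_2+\Im\lambda)b_t$. The derivatives of $p$ of order at least two are bounded, so by Gronwall's lemma each seminorm of $b_t$ in $\Sb$ grows at most exponentially in $t$. By the symbolic calculus, the derivative in $s\in[0,t]$ of $U(s)^*\Op(b_{t-s})U(s)$ has norm $O(he^{Ct})$. Hence
\[
U(t)^*\Op(b)^*\Op(b)U(t)=\Op(b_t)+O(he^{Ct}).
\]
Now split $I(\zeta)$, independently of $t$, into finitely many pieces which can be straightened. If $v$ is such a piece, with symbol $c\,|ds\,d\sigma|^{1/2}e$, then $|c|\leq|\zeta a_\lambda|$. By stationary phase, for some $N$,
\[
\ip{\Op(b_t)v}v=\int(b_t\circ\iota)\,|c|^2\,ds\,d\sigma+O\big(h\nr{b_t}_{C^N}\big).
\]
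It remains to note that $b_t(\phi^s(w))|a_\lambda(s,w)|^2=|b(\phi^{s+t}(w))|^2|a_\lambda(s+t,w)|^2$, and that $|a_\lambda|\leq|a_0|$ for positive times.
\end{proof}

We set $v=I(\vartheta(\cdot-1)-\vartheta)$ and $v'=I(\vartheta')$. From the definitions and an integration by parts in $t$,
\begin{equation}\label{telescope}
u_h^T=u_h^0+i\sum_{k=0}^{T-1}U(k)v,\qquad(H_h-E_h)u_h^T=\sqrt h\,f_h+h\,U(T)v'.
\end{equation}

\begin{proposition}\label{prop-tail}
Let $\chi\in C_0^\infty(\R^n)$. There is $\chi_1\in C_0^\infty(\R^n)$ such that the quantity
\[
\delta_h(T)=\nr{\chi\big(u_h-u_h^T+h\,\Rc\chi_1U(T)v'\big)}
\]
has the following properties.
\begin{itemize}
\item[(i)] If $\nr\Rc_*=O(h^{-N})$ for some $N$, then $\delta_h(T)=O(\sqrt h)$ for each fixed $T$.
\item[(ii)] If $\nr\Rc_*=O(h^{-1}|\ln h|^\kappa)$, then $\delta_h(T)\leq C\sqrt h\,|\ln h|^\kappa e^{CT}$ for all $T$.
\end{itemize}
\end{proposition}

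\begin{proof}
Take $R\geq2R_0$ as in Lemma \ref{lem-res}(iii). We choose it so large that $\{|x|<R\}$ contains $\supp\chi$, and also $\phi^t(\supp F)$ for $0\leq t\leq1$. Let $\chi_1=1$ on $\{|x|\leq R+2\}$. Applying $\chi\Rc(H_h-E_h)$ to $\chi_1u_h^T$ and using \eqref{telescope}, we get
\[
\chi u_h^T=\sqrt h\,\chi\Rc f_h+h\,\chi\Rc\chi_1U(T)v'+\chi\Rc[H_h,\chi_1]u_h^T.
\]
By \eqref{offshell}, only the last term has to be estimated.

Let $\chi_2\in C_0^\infty(\{|x|>R+1\})$ equal 1 near $\supp\nabla\chi_1$, and let $\Lambda$ be the closure of $\iota(\R_+\times\M)$. By \eqref{escape}, the part of $\Lambda$ above $\supp\chi_2$ is a compact subset of $Z_+(R)$. So we can write $\chi_2=\omega_++b$, where $\omega_+\in C_0^\infty(Z_+(R))$, and $b\in\Sb$ vanishes near $\Lambda$ and for $|x|\leq R+1$. Lemma \ref{lem-res}(iii) gives
\[
\nr{\chi\Rc[H_h,\chi_1]\Op(\omega_+)}=O(h^\infty),
\]
and the transpose of the elliptic estimate \eqref{comm}, written for $\chi_1$, gives
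\[
\nr{\chi\Rc[H_h,\chi_1]}\leq Ch(1+\nr\Rc_*).
\]
We also have $\Vert u_h^T\Vert\leq Ce^{CT}$, and $\Op(b)u_h^0=O(h^\infty)$ by the choice of $R$. Finally $\Op(b)U(k)v$ is $O(h^\infty)$ for fixed $k$ by (L2), and it is $O(\sqrt h\,e^{Ck})$ for all $k$ by Lemma \ref{lem-egorov}. With \eqref{telescope}, these two bounds give (i) and (ii) respectively.
\end{proof}

\begin{proposition}\label{prop-large}
Assume {\rm(H)}. For $\chi\in C_0^\infty(\R^n)$ there is $C$ such that for all $T\geq1$,
\[
\limsup_{h\to0}\ \sup_{\lambda\in D\setminus\R}\nr{\chi(u_h-u_h^T)}\leq CT^{1-\beta/2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-res}(i), $\nr\Rc_*=O(h^{-1}|\ln h|^\kappa)$. By Lemma \ref{lem-egorov}, for $k\geq1$,
\[
\nr{\chi U(k)v}+\nr{\chi_1U(k)v'}\leq Ck^{-\beta/2}+C\sqrt h\,e^{Ck}.
\]
Take $T_h=\lfloor c|\ln h|\rfloor$, with $c>0$ so small that $e^{CT_h}\leq h^{-1/4}$ here and in Proposition \ref{prop-tail}(ii). Then
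\[
\Vert\chi(u_h-u_h^{T_h})\Vert\leq C|\ln h|^\kappa\big(T_h^{-\beta/2}+h^{1/4}\big),
\]
which tends to $0$ since $\beta>2\kappa$. By \eqref{telescope} and $\beta>2$, we also have $\Vert\chi(u_h^{T_h}-u_h^T)\Vert\leq CT^{1-\beta/2}+Ch^{1/4}$.
\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem \ref{th1}]
\step1 Let $q$ be supported in $\{|x|<R\}$. Formula \eqref{muh} is \eqref{muT} with $\vartheta_T$ replaced by 1. The first integral then converges because $m_R$ is integrable.

In the second one, consider the part where $s\in[j,j+1]$ and $s+t\in[k,k+1]$. There $t$ stays in an interval of length 2. So each point of $\M$ is the departure, or the arrival, of at most $1+2/\tau_0$ of the loops involved. We apply the Cauchy--Schwarz inequality, integrating $|a_0(s+t,w)|^2$ against $\ell_0$ and $|a_0(s,\phi^t(w))|^2$ against $\ell_1$. The integral of the modulus over this part is at most
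\[
C\nr q_\infty\Big(\int_j^{j+1}m_R\Big)^{1/2}\Big(\int_k^{k+1}m_R\Big)^{1/2}.
\]
This is summable in $j$ and $k$ because $\beta>2$. So $\mu_{\lambda,h}$ is a Radon measure. By dominated convergence, $\mu^T_{\lambda,h}(q)\to\mu_{\lambda,h}(q)$ as $T\to\infty$, uniformly in $\lambda$ and $h$. For the same reason $\mu_{\lambda,h}(q)$ is continuous in $\lambda$, uniformly in $h$.

\step2 Let $\chi\in C_0^\infty(\R^n,\R)$ equal 1 on $\{|x|\leq R\}$. Then $\jx(\Op(q)-\chi\Op(q)\chi)\jx=O(h^\infty)$, and $u_h$ is polynomially bounded in $L^{2,-1}$. Propositions \ref{prop-finite} and \ref{prop-large} show that $\chi u_h$ is bounded, and then that
\[
\limsup_{h\to0}\ \sup_{\lambda\in D\setminus\R}\big|\ip{\Op(q)u_h}{u_h}-\mu^T_{\lambda,h}(q)\big|\leq CT^{1-\beta/2}.
\]
Letting $T\to\infty$ gives the asymptotic formula on $D\setminus\R$. Since it is uniform, it extends to real $\lambda$.

\step3 The measure is carried by $\iota(\R_+\times\M)$, so the support properties follow from \eqref{escape}. If $q=(-H_p+2V_2+2\Im\lambda)b$, the integrand of $Q_\lambda q$ is minus the derivative in $s$ of the integrand of $Q_\lambda b$. Hence
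\begin{equation}\label{Qq}
Q_\lambda q=b
\end{equation}
wherever both integrals converge absolutely. By Step 1, this holds at $|\alpha|^2\sigma$-almost every $w$, and at $\phi^t(w)$ for $|G_\lambda|\ell$-almost every loop. This proves \eqref{liouville}. Taking $b=1$ on $\M$ also shows that $G_\lambda\in L^1(\ell)$.
\end{proof}

\subsection{Characterization of uniqueness}

The following lemma is classical (see \cite{Lyo}).

\begin{lemma}\label{lem-raj}
If $\nu$ is a complex Rajchman measure and $g\in L^1(|\nu|)$, then $g\nu$ is a Rajchman measure.
\end{lemma}

\begin{proof}
This is clear for $g(s)=e^{ik_0s}$, $k_0\in\R$. These functions span a dense subspace of $L^1(|\nu|)$, by injectivity of the Fourier transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)--(iii)]
\step1 For real $q$, let $\nu_q$ be the image by $\Ac$ of $Q_\lambda q(\phi^t(w))\,G_\lambda\,\ell$. It is a finite complex measure on $]0,+\infty[$, absolutely continuous with respect to $\varrho$. By Theorem \ref{th1} and the continuity in $\lambda$,
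\begin{equation}\label{fourier}
\ip{\Op(q)u_h}{u_h}=\mu_\lambda(q)+2\Re\hat\nu_q(1/h)+o(1).
\end{equation}
The unit ball of $L^\infty(\varrho)$ is sequentially weak-$*$ compact, so (i) follows.

\step2 By Lemma \ref{lem-raj} and \eqref{fourier}, (c) implies (b). Clearly (b) implies (a). Since $\nu_q(\{0\})=0$, the mean of $\hat\nu_q$ over $[0,k]$ tends to $0$ as $k\to\infty$. So $0$ is the only possible limit of $\Re\hat\nu_q$, and (a) implies (b).

\step3 Assume (b). The function $2\Re\hat\nu_q$ is the Fourier transform of the sum of $\nu_q$ and a measure carried by $]-\infty,0[$. By Lemma \ref{lem-raj}, $c\,\nu_q$ is a Rajchman measure for every bounded Borel function $c$. Choosing $q$ as in \eqref{Qq}, we find that
\begin{equation}\label{dense}
\int_\Lc e^{ik\Ac}\,g\,G_\lambda\,d\ell\xrightarrow[k\to+\infty]{}0
\end{equation}
whenever $g=c(\Ac)\,b(\phi^t(w))$ with $b\in C_0^\infty(\R^{2n})$.

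No point of $\M$ is an equilibrium, so the action is strictly increasing along each ray. The continuous map $(t,w)\mapsto(\Ac(t,w),\phi^t(w))$ is therefore injective on the $\sigma$-compact set $\Lc$, and it generates its Borel sets. Hence these functions $g$ span a dense subspace of $L^1(|G_\lambda|\ell)$, and \eqref{dense} holds for every $g$ in that space. The choice $g=e^{-t}|\alpha(w)\alpha(\phi^t(w))|/G_\lambda$ gives (c).

\step4 In the analytic case, the manifolds $\Lambda_0$ and $\Lambda_1$ in the proof of Lemma \ref{lem-geom} are analytic. Near a given point, either their intersection has measure zero or they coincide. If they coincide, $\Ac(t,w)$ is the difference of two primitives of $\xi\cdot dx$ on the same manifold, so it is locally constant. Thus $\varrho$ is carried by a countable set. By Lemma \ref{lem-raj} a Rajchman measure has no atom, which proves (iii).
\end{proof}

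\section{Arbitrary trapping for most energies}\label{sec-most}

In this section $V_2\geq0$, $\lambda=\tau+i\eta$ with $\tau\in J$ and $\eta>0$, and $C_0$ is large enough. We set
\[
N_\tau(g)=\big\Vert(V_2+\eta)^{1/2}h\Rc g\big\Vert.
\]
We have $h\Rc g=i\int_0^\infty e^{i\tau t}U_{i\eta}(t)g\,dt$ and $\partial_t\nr{U_{i\eta}(t)g}^2=-2\Vert(V_2+\eta)^{1/2}U_{i\eta}(t)g\Vert^2$. So Plancherel's formula gives
\begin{equation}\label{plancherel}
\int_\R N_\tau(g)^2\,d\tau=\pi\nr g^2.
\end{equation}

\begin{lemma}\label{lem-poly}
For small $h$ we have $\nr\Rc_*\leq Ch^{-n-2}$ for all $\tau\in J$ outside a set of measure $Ch$. The constant $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
We use the weak $L^1$ bound of \cite[Lemma 3.1]{AENSS}. If $L$ is maximal dissipative ($\Im L\geq0$) and $B$ is Hilbert--Schmidt, then for $s>0$, with a universal constant,
\[
\big|\{\tau\in\R:\nr{B(L+\tau+i0)^{-1}B}_{HS}>s\}\big|\leq C\nr B_{HS}^2/s.
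\]
Take $L=i\eta-(H_h-E_0)/h$, $B=\Op(\chi_0\,\psi(p))$ and $s=h^{-n-1}$. Since $\nr B_{HS}^2=O(h^{-n})$, we get $\nr{B\Rc B}\leq h^{-n-2}$ outside a set of measure $Ch$. Lemma \ref{lem-res}(ii) applies to $\chi_0-B$. With Lemma \ref{lem-res}(i), it gives
\[
\nr\Rc_*\leq C\big(h^{-1}+\nr{B\Rc B}+h\nr\Rc_*\big),
\]
and the last term is absorbed for small $h$.
\end{proof}

\begin{lemma}\label{lem-flux}
Let $q\in C_0^\infty(\R^{2n}\setminus K)$ and $R_1>0$. If $\nr\Rc_*=O(h^{-n-2})$, then for small $h$ and all $g\in L^2$ supported in $\{|x|\leq R_1\}$,
\[
\nr{\Op(q)h\Rc g}\leq C\big(N_\tau(g)+\nr g\big).
\]
\end{lemma}

\begin{proof}
Let $\nr g=1$ and $r=h\Rc g$. Then $(H_h-E_h)r=hg$, and $r$ is polynomially bounded in $L^{2,-1}$. We use the elliptic and propagation estimates \cite[Appendix E]{DZ} in the following form. Let $b,b'\in C_0^\infty(\R^{2n})$, and suppose that the trajectory of every point of $\supp b\cap p^{-1}(E_0)$ meets $\{b'\neq0\}$. Then
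\begin{equation}\label{propag}
\nr{\Op(b)r}\leq C\nr{\Op(b')r}+C\nr g+O(h^\infty).
\end{equation}
Both time directions are allowed, since the principal symbol $p$ is real. The term $C\nr g$ can be dropped if the arcs used stay in $\{|x|>R_1\}$.

\step1 Take $R>\max(R_0,R_1)$ with $\supp q\subset\{|x|<R\}$. Let $\gamma(|x|)$ be smooth, positive for $R<|x|<R+1$ and zero elsewhere. Consider a point of $p^{-1}(E_0)$ above $\supp\gamma$ with $x\cdot\xi\leq0$. By \eqref{escape}, its backward trajectory stays in $\{|x|\geq R\}$ and enters every $Z_-(R')$. By Lemma \ref{lem-res}(iii) and \eqref{propag}, $r$ is microlocally $O(h^\infty)$ near this point.

With ellipticity away from $p^{-1}(E_0)$, this gives a fixed $\omega\in C_0^\infty(\{x\cdot\xi>0\})$ such that $\gamma r=\Op(\omega)\gamma r+O(h^\infty)$ in $H^1$. By G\aa rding's inequality, for some $c>0$,
\begin{equation}\label{garding}
\Re\ip{\tfrac x{|x|}\cdot hD(\gamma r)}{\gamma r}\geq c\nr{\gamma r}^2-O(h^\infty).
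\end{equation}

\step2 Let $\theta(x)=\int_0^{|x|}\gamma^2$. It vanishes on $\supp g$, so $\Im\ip{(H_h-E_h)r}{\theta r}=0$. Since $r\in H^2$, an integration by parts turns this into
\[
2\Re\ip{\tfrac x{|x|}\cdot hD(\gamma r)}{\gamma r}=2\int\theta\,(V_2+\eta)|r|^2\,dx\leq CN_\tau(g)^2.
\]
With \eqref{garding} we obtain $\nr{\gamma r}\leq CN_\tau(g)+O(h^\infty)$. We also have $\Vert V_2^{1/2}r\Vert\leq N_\tau(g)$.

\step3 By the definition of $K$, the trajectory of every point of $\supp q\cap p^{-1}(E_0)$ meets the open set $\{\gamma>0\}\cup\{V_2>0\}$. We conclude by \eqref{propag}, with $b=q$ and $b'$ supported in this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\step1 Choose $\eta=\eta_h\in\,]0,h]$ so small that $\nr{\jx^{-1}(u_h(\tau)-u_h(\tau+i\eta))}\leq h$ for all $\tau\in J$ outside a set of measure $h$. It is enough to study $u_h=u_h(\tau+i\eta)$.

Let $\chi=1$ near the projection of $\supp q$, and take $\chi_1$ from Proposition \ref{prop-tail}, supported in $\{|x|\leq R_1\}$. We have $\chi_1U(T)v'=e^{i\tau T}g_\tau$, where
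\[
g_\tau=\chi_1U_{i\eta}(T)I_{\tau+i\eta}(\vartheta'),\qquad\partial_\tau g_\tau=\chi_1U_{i\eta}(T)I_{\tau+i\eta}(it\vartheta').
\]
By Lemma \ref{lem-egorov}, both have norm at most $C\e_T+C\sqrt h\,e^{CT}$, with $\e_T^2=\int_T^{T+2}m_{R_1}$. Note that $\e_T\to0$. For a fixed $\tau_*\in J$,
\[
N_\tau(g_\tau)\leq N_\tau(g_{\tau_*})+\int_JN_\tau(\partial_sg_s)\,ds.
\]
So \eqref{plancherel} and Minkowski's inequality bound the norm of $\tau\mapsto N_\tau(g_\tau)$ in $L^2(J)$ by $C\e_T+C\sqrt h\,e^{CT}$.

Outside the exceptional set of Lemma \ref{lem-poly}, Proposition \ref{prop-tail}(i) and Lemma \ref{lem-flux} give
\[
\nr{\Op(q)(u_h-u_h^T)}\leq C\big(N_\tau(g_\tau)+\nr{g_\tau}\big)+C_T\sqrt h,
\]
where $C$ does not depend on $T$. By Chebyshev's inequality, for every $\e>0$,
\begin{equation}\label{inmeasure}
\lim_{T\to\infty}\limsup_{h\to0}\big|\{\tau\in J:\nr{\Op(q)(u_h-u_h^T)}>\e\}\big|=0.
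\end{equation}

\step2 Let $\mu^T$ be the first term of \eqref{muT} for $\lambda=0$. Since $\varrho$ is a Rajchman measure, the second term of \eqref{muT} tends to $0$ for fixed $T$, by Lemma \ref{lem-raj}. This is uniform in $\lambda$ by equicontinuity. So $\ip{\Op(q)u_h^T}{u_h^T}\to\mu^T(q)$ and $\nr{\Op(q)u_h^T}^2\to\mu^T(|q|^2)$, uniformly in $\tau\in J$.

By \eqref{inmeasure}, $\mu^T(|q|^2)^{1/2}$ is then a Cauchy sequence in $T$. As $\mu^T$ increases to $\mu_0$, we get $\mu_0(|q|^2)<\infty$. Thus $\mu_0$ is locally finite outside $K$.

Finally let $\tilde q\in C_0^\infty(\R^{2n}\setminus K)$ equal 1 near $\supp q$. Outside the exceptional set of Lemma \ref{lem-poly},
\[
\ip{\Op(q)u_h}{u_h}=\ip{\Op(q)u_h}{\Op(\tilde q)u_h}+O(h^\infty),
\]
and the same holds for $u_h^T$. We apply \eqref{inmeasure} to $q$ and $\tilde q$, and let $h\to0$ and then $T\to\infty$.
\end{proof}

The hypothesis on $\varrho$ was used only in Step 2. Without it, \eqref{inmeasure} still holds, and $u_h^T$ is described by \eqref{muT}.

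\section{Examples}\label{sec-ex}

\subsection{Hyperbolic trapping without absorption}\label{sec-hyp}

Let $V_2=0$ and $V_1\in C_0^\infty(\R^n)$. Assume that the trapped set at energy $E_0$ is non-empty and hyperbolic, and that the topological pressure of $-\frac12\ln J^u$ is negative, where $J^u$ is the unstable jacobian. Then (R1) fails. We claim that (H) holds for $\Gamma=\{z\}$, for almost every $z\in\{V_1<E_0\}$.

By \cite{NZ}, the truncated resolvent is $O(h^{-1}|\ln h|)$ on a real interval $[E_-,E_+]$ around $E_0$. This bound extends to $\lambda\in D$, by the maximum principle for $(E-E_-)(E-E_+)\chi(H_h-E)^{-1}\chi$ on $[E_-,E_+]+i[0,1]$.

The pressure of $-\ln J^u$ is negative as well. So the Liouville measure of the set of points of $p^{-1}(E_0)$ which stay in a given ball up to time $t$ is $O(e^{-ct})$ for some $c>0$ (see \cite{You} and \cite[Appendix B]{DG}). Since $d\sigma\,dz$ is the Liouville measure, the integral of $m_R(t)$ over $z$ in a compact subset of $\{V_1<E_0\}$ is $O(e^{-ct})$. Hence $\sum_ke^{ck/2}m_R(k)$ is finite for almost every $z$ and every integer $R$. As $m_R$ is nonincreasing for large $R$, the claim follows.

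\subsection{Convergence with a set of loops of positive measure}

\begin{proof}[Proof of Theorem \ref{th2}(iv)]
We construct a smooth function whose critical set has positive measure, and whose critical values carry a Rajchman measure. Random choices of the kind made in Step 1 go back to Salem \cite{Sal}.

\step1 Let $\e_j=2^{-j^3}$ for $j\geq1$. We claim that there are $X_{j,1},\dots,X_{j,2^j}\in[0,1]$ such that, for large $j$, the function $\varphi_j(k)=2^{-j}\sum_le^{ikX_{j,l}}$ satisfies
\begin{equation}\label{random}
|\varphi_j(k)|\leq4/j\quad\text{for }j\leq k\leq(j+1)\e_j/\e_{j+1}.
\end{equation}
Take the $X_{j,l}$ independent and uniform. The expectation of $\varphi_j(k)$ has modulus at most $2/k$. By Hoeffding's inequality, a deviation larger than $1/j$ has probability at most $4\exp(-2^j/4j^2)$. A net of step $1/j$ in the interval has $e^{O(j^2)}$ points. So for large $j$ some choice has no such deviation on the net. Since $\varphi_j$ is 1-Lipschitz, \eqref{random} follows.

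\step2 Start with $[0,1]$. At stage $j$, cut each remaining interval into $2^j$ equal cells, and keep in each cell the concentric closed interval of relative length $1-2^{-j}$. The limit is a compact set $Z\subset\,]0,1[$ of measure $\prod_j(1-2^{-j})>0$.

The margins removed at stage $j$ have length at least $c\,2^{-2j^2}$. So there is a smooth $\Phi_j$, equal to $X_{j,l}$ on the part kept in the $l$-th cell of each interval, with $\nr{\Phi_j}_{C^r}\leq C_r2^{2rj^2}$ for all $r$. Then $\Phi=\sum_j\e_j\Phi_j$ is smooth, and $\Phi'=0$ on $Z$.

For the normalized Lebesgue measure on $Z$, the successive cell numbers are independent and uniform. Therefore
\[
\int_Ze^{ik\Phi(x)}\,dx=|Z|\prod_{j\geq1}\varphi_j(\e_jk).
\]
By \eqref{random}, this is $O(1/j)$ for $j/\e_j\leq k\leq(j+1)/\e_{j+1}$. So $\Phi_*(\mathbf 1_Zdx)$ is a Rajchman measure.

\step3 By putting a small bump in each gap, we get a smooth $\Phi_0$ which is flat on $Z$ and has $\Phi_0'\neq0$ almost everywhere on $]0,1[\,\setminus Z$. The sets $\{\Phi'+\delta\Phi_0'=0,\ \Phi_0'\neq0\}$, $\delta\in\R$, are pairwise disjoint, so one of them has measure zero. For this $\delta$ let $g=c(\Phi+\delta\Phi_0)$, with $c>0$ so small that $|g|,|g'|<1/2$. The critical set of $g$ in $]0,1[$ is $Z$ up to a null set, and $g=c\Phi$ on $Z$.

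\step4 Let $V_1=V_2=0$, $E_0=1$ and
\[
\Gamma=\{(x',0):x'\in\,]0,1[^{n-1}\}\cup\{(x',1+g(x_1)):x'\in\,]0,1[^{n-1}\}.
\]
Let $S$ be a gaussian and let $A=A(x')$ be nonzero on a subset of $\{x_1\in Z\}$ of positive measure. Hypotheses \eqref{transv} and (H) hold.

Since $|g'|<1/2$, a normal to one sheet never meets the same sheet again. So the loops are the vertical segments between the two sheets along which $g'(x_1)=0$, in either direction. On each of the two families, $d\ell=\frac12dx'$ and $\Ac=1+g(x_1)$. Hence $\varrho$ is nonzero and absolutely continuous with respect to $(1+g)_*(\mathbf 1_Zdx)$. By Lemma \ref{lem-raj} it is a Rajchman measure.
\end{proof}

\subsection{An exceptional energy}\label{sec-tunnel}

The last example uses the familiar phenomenon of resonant tunnelling.

\begin{proposition}
There is an example with $n=1$, $V_2=0$, $\varrho=0$ and $m_R(t)=0$ for large $t$, in which $\ip{\Op(q)u_h(0)}{u_h(0)}$ does not tend to $\mu_{0,h}(q)=\mu_0(q)$ for some $q\in C_0^\infty(\R^2\setminus K)$.
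\end{proposition}

\begin{proof}
Let $E_0=1$. Take $B\in C_0^\infty(]1,2[)$ such that $\{B\geq1\}$ is an interval $[x_0,x_1]$, with $B>1$ inside it and $B'\neq0$ at its ends. Let $V_1(x)=B(x)+B(-x)$, $\Gamma=\{-3\}$, $A=1$, and let $S\in C_0^\infty(\R)$ satisfy $\hat S(-1)=0\neq\hat S(1)$. The only emitted ray is reflected by the left barrier and escapes to $-\infty$. It comes back to $\Gamma$ with $\xi=-1$, where $\alpha=0$. Thus $\varrho=0$, $m_R$ vanishes for large $t$, and $\mu_0$ is carried by $\{x<0\}$.

Let $y$ solve $(H_h-1)y=0$, with $y=e^{ix/h}+r_he^{-ix/h}$ on $[-1,1]$ and $y=t_he^{ix/h}$ on $[2,+\infty[$. Here $r_h$ and $t_h\neq0$ are the scattering coefficients of the single barrier $B$, and they are continuous in $h$. The connection formula at a simple turning point (see \cite{Fed}) gives
\[
r_h=-ie^{2i\Theta/h}+o(1),\qquad\Theta=\int_0^{x_0}\sqrt{1-B}\,dx>0.
\]
So $r_h$ is real along a sequence $h\to0$. For these $h$ we have $y(x)=\overline{y(-x)}$ on $[-1,1]$, hence everywhere. In particular $y=\overline{t_h}\,e^{ix/h}$ for $x\leq-2$.

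The free outgoing solution with source $S_h$ vanishes to the left of $\supp S_h$, and equals $\frac i2\hat S(1)e^{i(x+3)/h}$ to its right. Continuing it beyond $x=-2$ by a multiple of $y$ gives an outgoing solution of \eqref{helm}, which is $u_h(0)$. For $x>2$ it is a multiple of $e^{ix/h}$ of modulus $|\hat S(1)|/2$. Any $q\geq0$ supported in $\{x>2\}$ with $q(3,1)>0$ has the required property.
\end{proof}

\end{document}
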